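\documentclass[11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}
\def\cx{{\mathcal X}}
\def\cn{{\mathcal N}}
\def\ce{{\mathcal E}}
\def\cg{{\mathcal G}}
\def\sca{{\mathscr A}}
\def\scd{{\mathscr D}}
\def\sch{{\mathscr H}}
\def\sct{{\mathscr T}}
\def\fp{{\mathfrak p}}
\def\ls{\lesssim}
\def\bv{{\mathrm{BV}(\cx)}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\med}{med}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Haar Thresholding of Functions in $\mathrm{BV}({\mathcal X})$
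via Dyadic Cubes of Finite Perimeter over Poincar\'e Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42C40; Secondary 26B30, 30L99, 41A46, 46B70.
\endgraf {\it Key words and phrases}. doubling measure, Poincar\'e inequality,
bounded variation, dyadic cube, Haar basis, thresholding, near-minimizer.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $(\cx,d,\mu)$ be a complete unbounded metric space with a doubling measure
and a $1$-Poincar\'e inequality. Via minimizers of weighted perimeters, we
construct dyadic cubes on $\cx$ whose boundary layers of relative width $t$
have relative measure $O(t)$. This is the optimal exponent in the small
boundary property of M. Christ. We then prove that hard thresholding, soft
thresholding and the greedy projections in the associated orthonormal Haar
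basis are bounded on $\mathrm{BV}(\cx)$, and that thresholding yields
near-minimizers for the couple $(L^p(\cx),\mathrm{BV}(\cx))$ for every
$p\in(1,\infty)$. This extends to all such spaces, and to all $p$, theorems of
A. Cohen, R. DeVore, P. Petrushev and H. Xu and of P. Wojtaszczyk for
$\rr^D$ and $p=D/(D-1)$.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Let $\mathrm{BV}(\rr^D)$ be the space of functions of bounded variation on
$\rr^D$. Wavelet expansions are not unconditional in this space: deleting
terms from the Haar series of $f$ can increase its variation by an arbitrarily
large factor. Nevertheless, the variation stays under control if the deleted
terms are the smallest ones.

This was discovered in 1999 by Cohen, DeVore, Petrushev and Xu \cite{cdpx}.
For $D=2$ they proved that the Haar coefficients of a BV function lie in weak
$\ell^1$, that Haar thresholding is bounded on BV, and that it minimizes, up to
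a constant factor, the functional $u\mapsto\|f-u\|_{L^2}^2+\lambda\|Du\|$ of
Rudin, Osher and Fatemi \cite{rof}. Wojtaszczyk \cite{w03} treated $D>2$, with
$L^{D/(D-1)}$ in place of $L^2$. The boundedness for other compactly supported
wavelets, conjectured by Meyer \cite{m01}, was proved by Bechler et al.\
\cite{bdkpw}, again in the normalization of $L^{D/(D-1)}$. Weak $\ell^1$
estimates in other normalizations are due to Cohen, Dahmen, Daubechies and
DeVore \cite{cddd}.

Both BV functions and Haar bases make sense far beyond $\rr^D$. Let $(\cx,d)$
be a metric space with a Borel measure $\mu$, and let $V(x,r):=\mu(B(x,r))$,
where $B(x,r)$ is the open ball. The measure is \emph{doubling} if
\begin{equation}\label{doub}
0<V(x,2r)\le C_\mu V(x,r)<\infty\qquad\text{for all }x\in\cx,\ r\in(0,\infty).
\end{equation}
The space supports a \emph{$1$-Poincar\'e inequality} if there are
$C_P,\Lambda\in[1,\infty)$ such that, for all balls $B$ of radius $r$ and all
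locally Lipschitz functions $u$,
\begin{equation}\label{poin}
\int_B|u-u_B|\,d\mu\le C_P\,r\int_{\Lambda B}\lip u\,d\mu .
\end{equation}
Here $u_B$ is the mean of $u$ on $B$ and
$\lip u(x):=\limsup_{y\to x}|u(y)-u(x)|/d(x,y)$. In this article, a
\emph{Poincar\'e space} is a complete and unbounded space satisfying
\eqref{doub} and \eqref{poin}, and $C_\mu$, $C_P$, $\Lambda$ are its
\emph{structural constants}. Examples are Carnot groups, complete non-compact
manifolds of nonnegative Ricci curvature, and $\rr^D$ with an $A_1$ weight.
The following notion is due to Miranda \cite{mi03}; see also \cite{ad14}.

\begin{definition}\label{dbv}
For $f\in L^1_{\rm loc}(\cx)$ and an open set $U$, let
$$
\|Df\|(U):=\inf\liminf_{i\to\infty}\int_U\lip u_i\,d\mu,
$$
the infimum being over all sequences of locally Lipschitz functions $u_i$ on
$U$ which converge to $f$ in $L^1_{\rm loc}(U)$. We write
$\|Df\|:=\|Df\|(\cx)$ and let $\bv:=\{f\in L^1_{\rm loc}(\cx):\|Df\|<\infty\}$.
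\end{definition}

One half of the Euclidean theory has recently been carried over to Poincar\'e
spaces. Dai et al.\ \cite{d26} and Hyt\"onen, Yang, Yuan and Zhao \cite{hyyz}
proved weak-type estimates, with power weights, for the mean oscillations of BV
functions; these correspond to the weak $\ell^1$ estimates above. The other
half is the following question, which to our knowledge has remained open.
\begin{quote}
\emph{Does every Poincar\'e space have an orthonormal Haar basis in which
thresholding is bounded on $\bv$?}
\end{quote}

The first obstacle is that the available bases are not known to lie in $\bv$ at
all. For the dyadic cubes of Christ \cite{c90}, a boundary layer of relative
width $t$ has relative measure $O(t^\eta)$ for some small $\eta>0$, and the
wavelets of Auscher and Hyt\"onen \cite{ah13} are H\"older continuous.
Hyt\"onen and Tapiola \cite{ht14} reached every exponent $\eta<1$ with random
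cubes. A bound on the perimeter, however, corresponds to $\eta=1$. We show that
this endpoint is attained on every Poincar\'e space, and we use it to answer the
question affirmatively.

\begin{definition}\label{dcube}
Let $\delta\in(0,1)$ and $C_0\in[1,\infty)$. For each $k\in\zz$, let $\scd_k$ be
a countable family of disjoint open sets, called \emph{cubes of generation $k$},
and let
$$
\partial_t\scd_k:=\{y\in\cx:\ B(y,t)\text{ is contained in no cube of }\scd_k\}.
$$
The disjoint union $\scd$ of the $\scd_k$ is called a \emph{dyadic system with
linearly small boundaries} if, for all $k\in\zz$,
\begin{itemize}
\item[(D1)] each cube of $\scd_{k+1}$ is contained in a cube of $\scd_k$;
\item[(D2)] each $Q\in\scd_k$ satisfies
$B(z_Q,\delta^k/C_0)\subset Q\subset B(z_Q,C_0\delta^k)$ for some $z_Q\in\cx$;
\item[(D3)] $\mu(\partial_t\scd_k\cap B(x,\delta^k))\le C_0\,t\,\delta^{-k}\,
V(x,\delta^k)$ for all $x\in\cx$ and $t\in(0,\delta^k]$.
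\end{itemize}
\end{definition}

\begin{theorem}\label{tcube}
Every Poincar\'e space has a dyadic system with linearly small boundaries, with
$\delta$ and $C_0$ depending only on the structural constants.
\end{theorem}

By (D3), each $\scd_k$ covers $\cx$ up to a null set. For $Q\in\scd_k$, let
$\ell(Q):=\delta^k$. The \emph{children} of $Q$ are the cubes of $\scd_{k+1}$
contained in $Q$. Its \emph{neighbors} are the cubes $R\in\scd_k$ with
$d(Q,R)\le\delta^k$, including $Q$ itself. For each $Q$, choose an orthonormal
basis of the space of functions which vanish outside $Q$, are constant on its
children and have integral zero. The union $\sch$ of these bases is a \emph{Haar
basis}; it is an orthonormal basis of $L^2(\cx)$ and an unconditional basis of
$L^p(\cx)$ for $p\in(1,\infty)$. We denote the cube of $h\in\sch$ by $Q_h$.

\begin{definition}\label{dthr}
A function $\tau:\scd\to(0,\infty)$ is called a \emph{threshold} with constant
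$K\in[1,\infty)$ if
\begin{itemize}
\item[(T1)] $K^{-1}\le\tau(R)/\tau(Q)\le K$ whenever $R$ is a neighbor or a child
of $Q$;
\item[(T2)] the sum of $\tau(R)$ over $Q$ and all its ancestors $R$ is at most
$K\tau(Q)$, for every $Q\in\scd$.
\end{itemize}
Let $s_h:=\tau(Q_h)[\mu(Q_h)]^{1/2}$ and $p\in(1,\infty)$. A
\emph{$\tau$-shrinkage} of $f\in L^p(\cx)$ is a function $g=\sum_{h\in\sch}c_hh$
such that, for all $h\in\sch$,
\begin{equation}\label{shr}
|c_h|\le|\langle f,h\rangle|,\qquad |c_h-\langle f,h\rangle|\le2s_h,\qquad
c_h=0\ \text{ if }\ |\langle f,h\rangle|\le s_h .
\end{equation}
\end{definition}

Hard thresholding, which keeps exactly the terms with
$|\langle f,h\rangle|>s_h$, satisfies \eqref{shr}, and so does soft
thresholding. The functions
\begin{equation}\label{power}
\tau(Q)=\lambda[\mu(Q)]^{-a}[\ell(Q)]^{-b},\qquad a,b\ge0,\quad a+b>0,
\end{equation}
are thresholds, with $K$ independent of $\lambda\in(0,\infty)$; see Section
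\ref{s2}. The choice $a=1/2$ and $b=0$ gives $s_h=\lambda$ for all $h$.

In the three statements below, $\cx$ is a Poincar\'e space and $\sch$ is a Haar
basis of any dyadic system with linearly small boundaries. The first one is our
main result.

\begin{theorem}\label{tmain}
Let $\tau$ be a threshold with constant $K$, $p\in(1,\infty)$ and
$f\in L^p(\cx)\cap\bv$. Then every $\tau$-shrinkage $g$ of $f$ belongs to $\bv$
and
$$\|Dg\|\le C\|Df\|,$$
where $C$ depends only on $K$, $\delta$, $C_0$ and the structural constants.
\end{theorem}

\begin{theorem}\label{tmin}
Let $p\in(1,\infty)$, $\lambda\in(0,\infty)$ and
$\tau(Q):=[\lambda/\ell(Q)]^{1/(p-1)}$. Then, for every $f\in L^p(\cx)$ and every
$\tau$-shrinkage $g$ of $f$,
$$
\|f-g\|_{L^p(\cx)}^p+\lambda\|Dg\|\le
C\inf_{u\in\bv}\left\{\|f-u\|_{L^p(\cx)}^p+\lambda\|Du\|\right\},
$$
where $C$ is independent of $f$, $g$ and $\lambda$.
\end{theorem}

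For $f\in L^p(\cx)$ and $N\in\nn$, the \emph{greedy projection} $\cg^p_Nf$ is the
sum of the $N$ terms $\langle f,h\rangle h$ for which
$|\langle f,h\rangle|[\mu(Q_h)]^{1/p-1/2}$ is largest, ties being broken
arbitrarily.

\begin{corollary}\label{cgreedy}
Let $p\in(1,\infty)$. There is a constant $C$ such that, for all
$f\in L^p(\cx)\cap\bv$ and $N\in\nn$,
$$\|D(\cg^p_Nf)\|\le C\|Df\|.$$
If, moreover, $p=D/(D-1)$ and $V(x,r)\ge cr^D$ for some $c>0$ and all $x$ and $r$,
then
$$\|f-\cg^p_Nf\|_{L^p(\cx)}\le CN^{-1/D}\|Df\|.$$
\end{corollary}

We now describe the proofs. In the usual constructions, the boundary of a cube is
moved at every finer scale to make room for the smaller cubes. Each move may
multiply its size by a constant, which is why one obtains $\eta<1$. We instead
build the cubes from sets which minimize a perimeter. Such a set contains balls
on both sides of its boundary at every scale (Lemma \ref{lone}); the proof uses
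the method of De Giorgi, as in Kinnunen et al.\ \cite{kkls}. Hence a single
boundary never has to be moved, and corrections are needed only where two
boundaries come close. We make such places rare by minimizing with respect to a
weight which is large near the boundaries already present (Lemma \ref{ltrans}).
This weight has $A_1$ constant at most $2$, so the constants do not deteriorate
from one step to the next. The corrections then decrease geometrically with the
scale (Lemma \ref{ldecay}).

For Theorem \ref{tmain}, we compare $g$ with the paraproduct
$\sum_k\theta_k(E_{k+1}f-E_kf)$, where $E_k$ averages over the cubes of $\scd_k$
and $\theta_k$ is the characteristic function of the cubes near which the
oscillation of $f$ is large compared with $\tau$. The increments of this sum
telescope along each run of indices with $\theta_k=1$, and the oscillation is
small just outside a run. What remains is controlled by (D3) and by a weak-type
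estimate (Proposition \ref{pweak}). For thresholds which are powers of $\ell(Q)$,
that estimate is essentially contained in \cite{cddd,d26,hyyz}. We prove it for
all thresholds by assigning disjoint sets of levels to overlapping cubes, in the
spirit of Weigt \cite{we23}.

\begin{remark}
(i) The usual open dyadic cubes of $\rr^D$ satisfy Definition \ref{dcube}. For
$D\ge2$ and $p=D/(D-1)$ we recover results of \cite{cdpx,w03}. Theorem \ref{tmin}
with $p=2$ gives explicit near-minimizers of the Rudin--Osher--Fatemi functional
in every dimension.

(ii) The factor $t\delta^{-k}$ in (D3) cannot be replaced by $o(t\delta^{-k})$.
Otherwise Lemma \ref{lks} would give $\|D\chi_Q\|=0$, contrary to \eqref{bvpoin}.

(iii) Condition (T2) cannot be dropped. On $\rr$, take $f:=\chi_{(0,1/7)}$ and
$\tau\equiv5/14$. Along the dyadic intervals $I\subset(0,1)$ containing $1/7$, the
numbers $|I|^{-1/2}|\langle f,h_I\rangle|$ run periodically through $1/7$, $2/7$,
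$3/7$. Hard thresholding keeps every third of these intervals, and the resulting
function has a jump of size $3/7$ at the right endpoint of each of them.

(iv) We do not treat bounded spaces, and we make no claim about Theorem
\ref{tcube} in the absence of \eqref{poin}.
\end{remark}

Section \ref{s2} collects the facts we need about BV functions and Haar bases.
Theorem \ref{tcube} is proved in Section \ref{s3}, and the other results are
proved in Section \ref{s4}.

We close with some notation. All functions are real-valued. We write $a\ls b$ if
$a\le Cb$, and $a\sim b$ if $a\ls b\ls a$. The constant $C$ may depend on the
structural constants and, once these have been fixed, on $\delta$, $C_0$, $K$ and
$p$. For $B=B(x,r)$, let $aB:=B(x,ar)$. For $E\subset\cx$, we denote by $\chi_E$
its characteristic function and by $\partial E$ its topological boundary, and we
let $N_t(E):=\{x:d(x,E)<t\}$. The sets $E^+:=E$ and $E^-:=\cx\setminus E$ are the
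\emph{sides} of $E$. An \emph{$r$-net} of a set is a maximal $r$-separated subset.

\section{Preliminaries}\label{s2}

Let $\cx$ be a Poincar\'e space. By \eqref{doub}, closed balls are compact and,
for each fixed $a$, the balls of radius $ar$ centered at an $r$-net have bounded
overlap. Also, there are $c>0$ and $n\ge1$ such that
\begin{equation}\label{low}
V(y,s)\ge c(s/r)^nV(x,r)\qquad\text{for all }y\in B(x,r),\ s\in(0,r].
\end{equation}
The metric $d$ is bi-Lipschitz equivalent to a geodesic metric, with a constant
depending only on the structural constants; see \cite[Sections 8.3 and
8.4]{hkst}. In particular, $\cx$ is connected. Being also unbounded, it satisfies
the reverse doubling estimate $V(x,s)\ls(s/r)^{n'}V(x,r)$ for $s\le r$ and some
$n'>0$. Hence $\mu(\cx)=\infty$, and the functions in \eqref{power} are thresholds.

The next lemma is taken from \cite[Sections 3 and 4]{mi03}.

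\begin{lemma}\label{lbv}
\begin{itemize}
\item[\rm(i)] The map $f\mapsto\|Df\|$ is a seminorm on $\bv$ and is lower
semicontinuous on $L^1_{\rm loc}(\cx)$. For $f\in\bv$, the set function
$\|Df\|(\cdot)$ extends to a finite Borel measure.
\item[\rm(ii)] For all $f\in\bv$ and all balls $B$ of radius $r$,
\begin{equation}\label{bvpoin}
\int_B|f-f_B|\,d\mu\ls r\|Df\|(\Lambda B).
\end{equation}
\item[\rm(iii)] For all $f\in\bv$, $\|Df\|=\int_\rr\|D\chi_{\{f>t\}}\|\,dt$.
\item[\rm(iv)] A uniformly bounded sequence $\{f_i\}$ with
$\sup_i\|Df_i\|<\infty$ has a subsequence which converges in $L^1_{\rm loc}(\cx)$.
\end{itemize}
\end{lemma}

The following two lemmas are also known; for the second one, see \cite{mms}. We
include their short proofs.

\begin{lemma}\label{lleib}
Let $f\in\bv$ and let $\eta:\cx\to[0,1]$ be Lipschitz and constant outside a
bounded set. Then
$$\|D(\eta f)\|\le\int_\cx\eta\,d\|Df\|+\int_\cx|f|\lip\eta\,d\mu.$$
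\end{lemma}

\begin{proof}
Take locally Lipschitz $u_i\to f$ in $L^1_{\rm loc}(\cx)$ with
$\int\lip u_i\,d\mu\to\|Df\|$. Applying Definition \ref{dbv} to the open sets
$\{1-\eta>t\}$ and integrating in $t$, we obtain
$$\liminf_{i\to\infty}\int(1-\eta)\lip u_i\,d\mu\ge\int(1-\eta)\,d\|Df\|.$$
Thus $\limsup_i\int\eta\lip u_i\,d\mu\le\int\eta\,d\|Df\|$. It remains to use
$\lip(\eta u_i)\le\eta\lip u_i+|u_i|\lip\eta$.
\end{proof}

\begin{lemma}\label{lks}
For all $g\in L^1_{\rm loc}(\cx)$, $\|Dg\|\ls\liminf_{t\to0}\ce_t(g)$, where
$$
\ce_t(g):=\frac1t\int_\cx\frac1{V(x,t)}\int_{B(x,t)}|g(x)-g(y)|\,d\mu(y)\,d\mu(x).
$$
\end{lemma}

\begin{proof}
Let $\{B_i\}$ be the balls of radius $t/5$ centered at a $(t/5)$-net of $\cx$. Let
$\{\varphi_i\}$ be a partition of unity such that $\varphi_i$ vanishes outside
$2B_i$ and has Lipschitz constant $\ls1/t$. Then $g_t:=\sum_ig_{B_i}\varphi_i$
tends to $g$ in $L^1_{\rm loc}(\cx)$ as $t\to0$. On $B_i$ we have
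$\lip g_t\ls t^{-1}\sum_j|g_{B_j}-g_{B_i}|$, where $j$ runs over the boundedly
many indices with $2B_j\cap B_i\ne\emptyset$. For these $j$ and all $x\in B_i$,
$B_j\subset B(x,t)$ and $\mu(B_j)\sim V(x,t)$. Summing over $i$ gives
$\int\lip g_t\,d\mu\ls\ce_t(g)$.
\end{proof}

Now let $\scd$ be as in Definition \ref{dcube}. By (D2) and \eqref{doub}, a cube
$Q$ has boundedly many children and neighbors, all of measure comparable to
$\mu(Q)$. Thus $|h|\ls[\mu(Q_h)]^{-1/2}\chi_{Q_h}$ for $h\in\sch$. If $E_kf$ is
the function which equals the mean of $f$ on each cube of $\scd_k$, then
$$E_{k+1}f-E_kf=\sum_{\{h:\ Q_h\in\scd_k\}}\langle f,h\rangle h.$$
For $p\in(1,\infty)$ and $f\in L^p(\cx)$, $E_kf$ tends in $L^p(\cx)$ to $f$ as
$k\to\infty$ and to $0$ as $k\to-\infty$. Since the filtration is regular, the
square function inequalities for martingales (see \cite[Chapter 2]{weisz}) give
\begin{equation}\label{sq}
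\bigg\|\sum_{h\in\sch}c_hh\bigg\|_{L^p(\cx)}\sim
\bigg\|\bigg[\sum_{h\in\sch}|c_h|^2\frac{\chi_{Q_h}}{\mu(Q_h)}\bigg]^{1/2}
\bigg\|_{L^p(\cx)}.
\end{equation}
In particular, the series in Definition \ref{dthr} converges unconditionally in
$L^p(\cx)$.

\section{Dyadic Cubes with Linearly Small Boundaries}\label{s3}

This section is devoted to Theorem \ref{tcube}. Its hypotheses and its conclusion
are invariant under a bi-Lipschitz change of the metric, so we assume here that
$d$ is geodesic. Balls are then connected. Consequently, \emph{a ball which meets
both sides of a set $F$ also meets $\partial F$}.

\begin{definition}\label{dreg}
Let $A\in[1,\infty)$ and $R\in(0,\infty)$. A set $F\subset\cx$ is
\emph{$(A,R)$-regular} if, for all $x\in\cx$ and $r\in(0,R]$,
\begin{itemize}
\item[(R1)] $B(x,r)$ contains a ball of radius $r/A$ which lies on the same side
of $F$ as $x$;
\item[(R2)] $\mu(N_t(\partial F)\cap B(x,r))\le A(t/r)V(x,r)$ for all
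$t\in(0,\infty)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lone}
There is $A_0$, depending only on the structural constants, such that, for every
ball $B(z,R)$, there is an $(A_0,R)$-regular set $S$ with
$B(z,R)\subset S\subset B(z,3R)$.
\end{lemma}

\begin{proof}
Let $O_1:=B(z,R)$ and $O_0:=\bigcup_{y\notin B(z,3R)}B(y,R)$. Then
$d(O_0,O_1)\ge R$. By (i) and (iv) of Lemma \ref{lbv}, $\|Du\|$ attains its
minimum among the functions $u:\cx\to[0,1]$ with $u=i$ almost everywhere on $O_i$
for $i\in\{0,1\}$. By Lemma \ref{lbv}(iii), the characteristic function of some
level set $E_1$ of a minimizer is again a minimizer. Let $E_0:=\cx\setminus E_1$
and $\varpi:=\|D\chi_{E_1}\|(\cdot)=\|D\chi_{E_0}\|(\cdot)$.

Let $i\in\{0,1\}$ and let $\eta:\cx\to[0,1]$ be a Lipschitz function with bounded
support which vanishes on $O_i$. By minimality,
$\varpi(\cx)\le\|D((1-\eta)\chi_{E_i})\|$. Applying Lemma \ref{lleib} first to
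$1-\eta$ and then to $\eta$, we find that
\begin{equation}\label{cacc}
\int_\cx\eta\,d\varpi\le\int_{E_i}\lip\eta\,d\mu\qquad\text{and}\qquad
\|D(\eta\chi_{E_i})\|\le2\int_{E_i}\lip\eta\,d\mu .
\end{equation}
A ball of radius $R/2$ misses $O_0$ or $O_1$. So the first inequality gives
\begin{equation}\label{upper}
\varpi(B(x,r))\ls V(x,r)/r
\end{equation}
for all $x\in\cx$ and $r\le R/4$. By covering, this extends to
$r\le(2+\Lambda)R$.

We claim that there is $\theta>0$ such that, for $i\in\{0,1\}$, $x\in\cx$ and
$r\le R$,
\begin{equation}\label{dens}
\mu(E_i\cap B(x,r))\le\theta V(x,r)\quad\Longrightarrow\quad
\mu(E_i\cap B(x,r/4))=0 .
\end{equation}
Assume the inequality on the left. The set $O_i$ is a union of balls of radius
$R$ and $d$ is geodesic. So, if $O_i$ met $B(x,r/2)$, then $O_i\cap B(x,r)$ would
contain a ball of radius $r/4$, which is impossible for small $\theta$. Thus
$O_i\cap B(x,r/2)=\emptyset$. For $m\ge0$, let
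$$B_m:=B(x,(1+2^{-m})r/4)\qquad\text{and}\qquad
\theta_m:=\mu(E_i\cap B_m)/V(x,r)\le\theta.$$
We may assume that all $\theta_m$ are positive. Let $\eta$ equal $1$ on $B_{m+1}$,
have support in $B_m$ and have Lipschitz constant $\ls2^m/r$. Let
$v:=\eta\chi_{E_i}$ and $s:=(2\theta_m/c)^{1/n}r$, with $c$ and $n$ as in
\eqref{low}. For small $\theta$ we have $s\le r$, and $v$ vanishes on at least
half of $B(y,s)$ for each $y\in B(x,r)$. Hence, by \eqref{bvpoin},
$\int_{B(y,s)}v\,d\mu\ls s\|Dv\|(B(y,\Lambda s))$. Summing over an $s$-net of
$B(x,r)$ and using \eqref{cacc}, we obtain
$\theta_{m+1}\le C2^m\theta_m^{1+1/n}$. If $C\theta^{1/n}\le2^{-n}$, then
$\theta_m\le2^{-nm}\theta$ by induction, which proves \eqref{dens}.

Let $U_i$ be the set of points having a neighborhood in which $E_{1-i}$ is null.
The sets $U_0$ and $U_1$ are open and disjoint, $O_i\subset U_i$, and
$\mu(U_i\setminus E_i)=0$. Let $\Gamma:=\cx\setminus(U_0\cup U_1)$ and $S:=U_1$.
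Then $B(z,R)\subset S\subset B(z,3R)$ and $\partial S\subset\Gamma$. If
$y\in\Gamma$ and $t\le R$, then, by \eqref{dens}, both $E_0$ and $E_1$ have
measure greater than $\theta V(y,t)$ in $B(y,t)$. So \eqref{bvpoin} gives
$V(y,t)\ls t\varpi(B(y,\Lambda t))$. For $x\in\cx$ and $t\le r\le R$, we sum this
over a $t$-net of $\Gamma\cap B(x,2r)$ and use \eqref{upper} to obtain
\begin{equation}\label{mink}
\mu(N_t(\Gamma)\cap B(x,r))\ls t\,\varpi(B(x,(2+\Lambda)r))\ls(t/r)V(x,r).
\end{equation}
This proves (R2), which is trivial for $t>r$.

If $B(x,r/2)$ misses $\Gamma$, then (R1) holds with this ball. Otherwise take
$y\in\Gamma\cap B(x,r/2)$, and let $t:=r/A_0$ with $A_0\ge4$ large. By
\eqref{dens} and \eqref{mink}, for each $i\in\{0,1\}$, the set
$[E_i\cap B(y,r/4)]\setminus N_t(\Gamma)$ has positive measure, and so it contains
a point $y_i\in U_i$. The ball $B(y_i,t)$ is connected and misses $\Gamma$. Hence
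it lies in $U_i\cap B(x,r)$. This proves (R1).
\end{proof}

We next show that a regular set can be chosen almost transversal to given ones,
with no loss in the regularity constant.

\begin{lemma}\label{ltrans}
There is $A$, depending only on the structural constants, with the following
property. For each $M\in\nn$ there is $\sigma\in(0,1/2]$, depending only on $M$
and the structural constants, such that, for every ball $B(z,R)$ and every family
$\{F_m\}$ of at most $M$ sets which are $(A,R)$-regular, there is an
$(A,R)$-regular set $S$ with $B(z,R)\subset S\subset B(z,3R)$ and
\begin{equation}\label{trans}
\mu(N_t(\partial S)\cap N_t(\partial F_m))\ls(t/R)^{1+\sigma}V(z,R)
\qquad\text{for all }m\text{ and all }t\in(0,R].
\end{equation}
\end{lemma}

\begin{proof}
Consider first any locally integrable Borel function $w:\cx\to[1,\infty]$ such
that the measure $d\nu:=w\,d\mu$ satisfies
\begin{equation}\label{a1}
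\nu(B)\le2\mu(B)\inf_Bw\qquad\text{for all balls }B.
\end{equation}
Then $(\cx,d,\nu)$ is a Poincar\'e space whose structural constants do not depend
on $w$ (compare \cite{bj01}). Indeed,
$\nu(2B)\le2C_\mu\mu(B)\inf_Bw\le2C_\mu\nu(B)$. Moreover, let $B$ have radius $r$,
let $u$ be locally Lipschitz and let $s_j:=2^{1-j}\Lambda r$. Telescoping
\eqref{poin}, we have, for $x\in B$,
$$
|u(x)-u_B|\ls\sum_{j\ge0}\frac{s_j}{V(x,s_j)}\int_{B(x,s_j)}\lip u\,d\mu .
$$
By \eqref{doub} and \eqref{a1}, $\int_{B(y,s)}[V(x,s)]^{-1}\,d\nu(x)\ls w(y)$ for
all $y$ and $s$. So the Fubini theorem gives
$\int_B|u-u_B|\,d\nu\ls r\int_{(1+2\Lambda)B}\lip u\,d\nu$, which implies
\eqref{poin} for $\nu$.

Lemma \ref{lone}, applied to $\nu$, yields a set $S$ between $B(z,R)$ and
$B(z,3R)$ which is $(A_1,R)$-regular with respect to $\nu$, where $A_1$ does not
depend on $w$. By \eqref{a1}, $\mu(E)/\mu(B)\le2\nu(E)/\nu(B)$ for $E\subset B$.
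Hence $S$ is $(A,R)$-regular with respect to $\mu$, where $A:=2A_1$. This fixes
$A$.

We now choose $w$; if the family $\{F_m\}$ is empty, we take $w:=1$. Otherwise, let
$$w_m(y):=\max\big\{1,[R/d(y,\partial F_m)]^{1/2}\big\}.$$
Let $B=B(x,r)$. If $r\le R$, then (R2) shows that the mean of $w_m$ on $B$ is
$\ls(R/r)^{1/2}$. In this case, either $d(x,\partial F_m)<2r$ and
$\inf_Bw_m\ge[R/(3r)]^{1/2}$, or $d(x,\partial F_m)\ge2r$ and
$\sup_Bw_m\le\sqrt3\inf_Bw_m$. If $r>R$, a covering by balls of radius $R$ shows
that the mean is $\ls1$. Thus there is $C_1\ge1$ such that
$$(w_m)_B\le C_1\inf_Bw_m\ \text{ for all balls }B,\qquad
(w_m)_{B(z,R)}\le C_1.$$
Choose $\sigma\in(0,1/2]$ with $(MC_1)^{2\sigma}\le2$, and let
$w:=(\max_mw_m)^{2\sigma}$. By the Jensen inequality, \eqref{a1} holds and
$\nu(B(z,R))\le2V(z,R)$.

Let $t\le R$. Then $w\ge(R/t)^\sigma$ on $N_t(\partial F_m)$. Covering
$N_t(\partial S)\subset B(z,4R)$ by boundedly many balls of radius $R$ and using
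(R2) for $\nu$, we conclude that
$$
\mu(N_t(\partial S)\cap N_t(\partial F_m))\le(t/R)^\sigma\nu(N_t(\partial S))
\ls(t/R)^{1+\sigma}\nu(B(z,R)),
$$
which gives \eqref{trans}.
\end{proof}

We now fix the constants. Let $N_0$ bound the number of points of an
$r$-separated set in a ball of radius $10r$, for all $r$. Let $A$ and $\sigma$ be
given by Lemma \ref{ltrans} with $M:=4N_0$, and let $\epsilon:=1/(48AN_0)$. Let
$\delta\in(0,\epsilon/32]$ and $r_k:=\delta^k$. The value of $\delta$ is chosen in
Lemma \ref{ldecay}; up to that point, no implicit constant depends on it.

Fix integers $k_0<k_1$; no constant below depends on them. For
$k=k_0,\ldots,k_1$ in turn, we construct a map $\pi_k:\cx\to\cx$ and some
$(A,\epsilon r_k)$-regular sets, called the \emph{new cuts of stage $k$}. Cuts
chosen on different occasions are regarded as different. Each cut receives, once
and for all, an integer called its \emph{rank}. Roughly speaking, this is the
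coarsest generation to whose boundaries the cut may contribute. We also define,
for each ball $B$, a finite family $\cn_k(B)$ of cuts, and we denote by
$\cn_{k,j}(B)$ the set of its members of rank at most $j$. We start with
$\cn_{k_0-1}(B):=\emptyset$. Stage $k$ has four steps.

\medskip

\textbf{Step 1} (inherited cuts). Let $\{z_\beta\}_{\beta\in\sca_k}$ be an
$r_k$-net of $\cx$, where the $\sca_k$ are disjoint copies of $\nn$. Let
$B_\beta:=B(z_\beta,4r_k)$. If $\cn_{k-1}(B_\beta)\ne\emptyset$, let $F_\beta$ be
a member of this family of least rank; we call it the \emph{inherited cut} of
$\beta$. Otherwise let $F_\beta:=\cx$, which is not counted as a cut. In both
cases $F_\beta$ is $(A,r_k)$-regular, since $r_k\le\epsilon r_{k-1}$. Let
$\rho(\beta)$ be the least $j\le k-1$ such that
$$\#\,\cn_{k-1,j}(B(z_\beta,14r_k))\ge2,$$
and let $\rho(\beta):=k$ if there is no such $j$.

\medskip

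\textbf{Step 2} (centers). Consider the pairs $i=(\beta,e)$, with
$\beta\in\sca_k$ and $e\in\{+,-\}$, for which
$B(z_\beta,3r_k)\cap F_\beta^e\ne\emptyset$. By (R1), the set
$$G_i:=B_\beta\cap F^e_\beta$$
contains a ball $B(y_i,r_k/A)$. We choose points $p_i$ one after another, at
mutual distances at least $6\epsilon r_k$ and with $d(p_i,y_i)\le r_k/(2A)$. To do
so, take $2N_0+1$ points spaced $12\epsilon r_k$ apart on a geodesic of length
$r_k/(2A)$ starting at $y_i$. At most $2N_0$ earlier centers lie in $B_\beta$, and
each of them excludes at most one of these points. The balls
$B(p_i,3\epsilon r_k)$ are then disjoint, and $B(p_i,3\epsilon r_k)\subset G_i$.

\medskip

\textbf{Step 3} (new cuts). Using Lemma \ref{ltrans}, we choose one after another
first all the sets $S_\beta$ (with $R=r_k$) and then all the sets $T_i$ (with
$R=\epsilon r_k$), so that
$$
B(z_\beta,r_k)\subset S_\beta\subset B(z_\beta,3r_k)\qquad\text{and}\qquad
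B(p_i,\epsilon r_k)\subset T_i\subset B(p_i,3\epsilon r_k).
$$
The sets $S_\beta$ and $T_{(\beta,e)}$ are the new cuts of $\beta$. They lie in
$B_\beta$ and are given the rank $\rho(\beta)$. We say that $\beta$
\emph{carries} its new cuts and its inherited cut, so it carries at most four
cuts. When choosing a new cut of $\beta$, we take for $\{F_m\}$ all the cuts
chosen so far which are carried by some $\gamma\in\sca_k$ with
$d(z_\gamma,z_\beta)<10r_k$. Therefore, if $F$ and $F'$ are different cuts carried
by $\beta,\gamma\in\sca_k$ with $d(z_\beta,z_\gamma)<10r_k$, and at least one of
them is new at stage $k$, then
\begin{equation}\label{pair}
\mu(N_t(\partial F)\cap N_t(\partial F'))\ls(t/r_k)^{1+\sigma}V(z_\beta,r_k)
\qquad\text{for all }t\in(0,\epsilon r_k].
\end{equation}

\textbf{Step 4} (the map and the families). The sets
$P_\beta:=S_\beta\setminus\bigcup_{\gamma<\beta}S_\gamma$, $\beta\in\sca_k$, form
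a partition of $\cx$. Let $\pi_k(x):=p_i$ if $x\in T_i$. If $x$ lies in no $T_i$,
let $\pi_k(x):=p_{(\beta,e)}$, where $x\in P_\beta\cap F_\beta^e$. In both cases,
\begin{equation}\label{same}
x\text{ and }\pi_k(x)\text{ lie in a common set }G_i;\quad\text{in particular, }
d(x,\pi_k(x))<8r_k .
\end{equation}
Let $\cn_k(B)$ consist of the cuts $F$ with $\partial F\cap B\ne\emptyset$ which
either are new at stage $k$, or equal $F_\beta$ for some $\beta\in\sca_k$ with
$P_\beta\cap B\ne\emptyset$. This family increases with $B$. Moreover,
\begin{equation}\label{carry}
\text{each }F\in\cn_k(B)\text{ is carried by some }\beta\in\sca_k
\text{ with }B_\beta\cap B\ne\emptyset .
\end{equation}

This completes stage $k$. For $k_0\le j\le k\le k_1$, let
$$L_{k,j}:=\pi_j\circ\pi_{j+1}\circ\cdots\circ\pi_k.$$
By \eqref{same}, $d(x,L_{k,j}(x))<16r_j$. The fibers of $L_{k_1,j}$ approximate
the cubes of generation $j$. We first locate their boundaries.

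\begin{lemma}\label{linv}
Let $k_0\le j\le k\le k_1$ and let $B$ be a ball of radius at most $r_k/2$. If
$x,y\in B$ lie on the same side of every cut in $\cn_{k,j}(B)$, then
$L_{k,j}(x)=L_{k,j}(y)$.
\end{lemma}

\begin{proof}
We use induction on $k$. The statement for $k-1$ applies to the balls $B_\gamma$,
$\gamma\in\sca_k$, because $4r_k\le r_{k-1}/2$. It will be used only when $j<k$,
so the argument also covers $k=k_0$.

\textbf{Case (i)} Some $\beta\in\sca_k$ with $B_\beta\cap B\ne\emptyset$ has
$\rho(\beta)>j$. Then $j<k$, and $\cn_{k-1,j}(B(z_\beta,14r_k))$ has at most one
element. If $\gamma\in\sca_k$ and $B_\gamma\cap B\ne\emptyset$, then
$B_\gamma\subset B(z_\beta,14r_k)$. Since $F_\gamma$ was chosen of least rank, it
follows that
\begin{equation}\label{single}
\cn_{k-1,j}(B_\gamma)\subset\{F_\gamma\}.
\end{equation}
By \eqref{same}, each point of $B$ lies, together with its image under $\pi_k$,
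in such a ball $B_\gamma$ and on one side of $F_\gamma$. So \eqref{single} and the
induction hypothesis give
$$L_{k,j}=L_{k-1,j}\circ\pi_k=L_{k-1,j}\qquad\text{on }B.$$
Now take $\gamma$ with $P_\gamma\cap B\ne\emptyset$. Then $B\subset B_\gamma$. By
\eqref{single}, any $F\in\cn_{k-1,j}(B)$ equals $F_\gamma$, and hence belongs to
$\cn_{k,j}(B)$. The induction hypothesis, applied to $B$, now gives
$L_{k-1,j}(x)=L_{k-1,j}(y)$.

\textbf{Case (ii)} Every $\beta\in\sca_k$ with $B_\beta\cap B\ne\emptyset$ has
$\rho(\beta)\le j$. A new cut of stage $k$ separating $x$ from $y$ would then
belong to $\cn_{k,j}(B)$, so there is none. Thus either $x$ and $y$ lie in the
same $T_i$, or they lie in no $T_i$ and in the same $P_\beta$. It follows that
$\pi_k(x)=\pi_k(y)$, unless the second alternative holds and $F_\beta$ separates
$x$ from $y$. In that event $F_\beta\in\cn_k(B)$, so its rank exceeds $j$. Then
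$j<k$ and $\cn_{k-1,j}(B_\beta)=\emptyset$. By the induction hypothesis,
$L_{k-1,j}$ is constant on $B_\beta$, which contains $\pi_k(x)$ and $\pi_k(y)$.
\end{proof}

For $j\le k$, let $\sca_{k,j}:=\{\beta\in\sca_k:\rho(\beta)\le j\}$, so that
$\sca_{j,j}=\sca_j$. For $\beta\in\sca_k$, let $\fp(\beta):=V(z_\beta,r_k)/r_k$.

\begin{lemma}\label{ldecay}
If $\delta$ is small enough, depending only on the structural constants, then the
following holds for $k_0\le j\le k<k_1$. There is a map
$\Phi:\sca_{k+1,j}\to\sca_{k,j}$ such that $d(z_\gamma,z_{\Phi(\gamma)})<5r_k$ for
all $\gamma$, and
$$\sum_{\{\gamma:\ \Phi(\gamma)=\beta\}}\fp(\gamma)\le\frac12\,\fp(\beta)
\qquad\text{for all }\beta\in\sca_{k,j}.$$
\end{lemma}

\begin{proof}
Let $\gamma\in\sca_{k+1,j}$ and $B:=B(z_\gamma,14r_{k+1})$. This ball has diameter
less than $r_k$, and $\cn_{k,j}(B)$ contains two different cuts. We claim that
there is $\beta\in\sca_{k,j}$ such that $B$ meets the boundary of a new cut $F$ of
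$\beta$, and also the boundary of a different cut $F'$ carried by some
$\beta'\in\sca_k$ with $d(z_\beta,z_{\beta'})<10r_k$.

If one of the two cuts is new at stage $k$, this follows from \eqref{carry}.
Otherwise they are $F_\beta$ and $F_{\alpha}$, where $\beta<\alpha$ and both
$P_\beta$ and $P_\alpha$ meet $B$. Then $d(z_\beta,z_\alpha)<7r_k$, so both cuts
belong to $\cn_{k-1,j}(B(z_\beta,14r_k))$, and therefore $\rho(\beta)\le j$.
Moreover, $P_\beta\subset S_\beta$ and $P_\alpha\cap S_\beta=\emptyset$, so $B$
meets $\partial S_\beta$. The claim holds with $F:=S_\beta$ and $F':=F_\beta$.

Let $\Phi(\gamma):=\beta$. Since $B$ meets $B_\beta$, we have
$d(z_\gamma,z_\beta)<5r_k$. For fixed $\beta$, there are at most $12N_0$ possible
pairs $(F,F')$. The balls $B(z_\gamma,r_{k+1}/2)$ with $\Phi(\gamma)=\beta$ are
disjoint, and each lies in $N_t(\partial F)\cap N_t(\partial F')$ for one of these
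pairs, where $t:=15r_{k+1}\le\epsilon r_k$. By \eqref{pair},
$$
\sum_{\{\gamma:\ \Phi(\gamma)=\beta\}}\fp(\gamma)\le
C_2\,\frac{\delta^{1+\sigma}V(z_\beta,r_k)}{r_{k+1}}=C_2\delta^\sigma\fp(\beta),
$$
where $C_2$ and $\sigma$ do not depend on $\delta$. It suffices to take
$C_2\delta^\sigma\le1/2$.
\end{proof}

From now on, $\delta$ is fixed as in Lemma \ref{ldecay}.

\begin{proposition}\label{pfin}
Let $k_0\le j\le k_1$, $x\in\cx$ and $t\in[r_{k_1},r_j]$. Let $Z$ be the open set
of all $y\in B(x,r_j)$ such that $L_{k_1,j}$ is not constant on $B(y,t)$. Then
$\mu(Z)\ls(t/r_j)V(x,r_j)$.
\end{proposition}

\begin{proof}
Choose $k\in[j,k_1]$ with $r_{k+1}<t\le r_k$, and let $y\in Z$. The map
$\pi_{k+1}\circ\cdots\circ\pi_{k_1}$ moves points by less than
$16r_{k+1}\le r_k$. So $L_{k,j}$ is not constant on the connected set
$B(y,2r_k)$, and hence it is not constant on some ball $B$ of radius $r_k/2$
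centered in this set. By Lemma \ref{linv}, there is $F\in\cn_{k,j}(B)$. In
particular, $y\in N_{3r_k}(\partial F)$.

By \eqref{carry}, $F$ is carried by some $\beta_k\in\sca_k$ with
$B_{\beta_k}\cap B\ne\emptyset$. If $F$ is not new at stage $k$, then
$F\in\cn_{k-1}(B_{\beta_k})$, so $F$ is carried by some
$\beta_{k-1}\in\sca_{k-1}$ with $B_{\beta_{k-1}}\cap B_{\beta_k}\ne\emptyset$. We
go back in this way and stop at the first stage $m$ at which $F$ is new or $m=j$.
In both cases $\beta_m\in\sca_{m,j}$, and $d(y,z_{\beta_m})<20r_m$. Thus $Z$ is
covered by the sets
$$N_{3r_k}(\partial F)\cap B(z_\beta,20r_m),$$
where $m\in[j,k]$, $\beta\in\sca_{m,j}$, $z_\beta\in B(x,21r_j)$ and $F$ is carried
by $\beta$. Such a cut is $(A,\epsilon r_m)$-regular. By (R2) and a covering by
balls of radius $\epsilon r_m$, the displayed set has measure
$\ls r_k\fp(\beta)$. Iterating Lemma \ref{ldecay}, we obtain
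\begin{align*}
\mu(Z)&\ls r_k\sum_{m=j}^k\
\sum_{\{\beta\in\sca_{m,j}:\ z_\beta\in B(x,21r_j)\}}\fp(\beta)\\
&\le r_k\sum_{m=j}^k2^{j-m}
\sum_{\{\beta\in\sca_j:\ z_\beta\in B(x,31r_j)\}}\fp(\beta)
\ls\frac{r_k}{r_j}V(x,r_j).
\end{align*}
Since $r_k<t/\delta$, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcube}]
For each $m\in\nn$, perform the construction with $k_0:=-m$ and $k_1:=m$. For
$|j|\le m$, denote the resulting map $L_{m,j}$ by $L^{(m)}_j$. Each fiber of
$L^{(m)}_{j+1}$ lies in a fiber of $L^{(m)}_j$. If $p$ is a center of stage $j$,
then $\pi_j=p$ on $B(p,\epsilon r_j)$. As $16r_{j+1}\le\epsilon r_j/2$, it follows
that
\begin{equation}\label{fib}
B(p,\epsilon r_j/2)\subset\big\{L^{(m)}_j=p\big\}\subset B(p,16r_j).
\end{equation}

Fix a free ultrafilter $\mathscr U$ on $\nn$. Call $x$ and $y$
\emph{$j$-equivalent} if $\{m:L^{(m)}_j(x)=L^{(m)}_j(y)\}\in\mathscr U$, and let
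$\scd_j$ consist of the interiors of the equivalence classes. Then (D1) holds.
Since closed balls are compact, $L^{(m)}_j(x)$ has a limit $z$ along $\mathscr U$.
By \eqref{fib}, the class of $x$ contains $B(z,\epsilon r_j/2)$ and lies in
$B(z,17r_j)$. This gives (D2) and shows that $\scd_j$ is countable.

It suffices to prove (D3) for $t\le r_j/2$. Let
$Y:=\partial_t\scd_j\cap B(x,r_j)$ and let $\{y_i\}$ be a $t$-net of $Y$, which is
finite. Each ball $B(y_i,t)$ contains two points which are not $j$-equivalent.
Hence there is a single $m\ge|j|$, with $r_m\le t$, such that $L^{(m)}_j$ is
constant on none of these balls. Then $L^{(m)}_j$ is not constant on $B(y,2t)$ for
any $y\in Y$, and Proposition \ref{pfin} gives $\mu(Y)\ls(t/r_j)V(x,r_j)$.
\end{proof}

\section{Haar Thresholding of Functions in $\bv$}\label{s4}

In this section, $\scd$ is any dyadic system with linearly small boundaries on a
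Poincar\'e space, and $\tau$ is a threshold. For $Q\in\scd$, let
$$\fp(Q):=\mu(Q)/\ell(Q).$$
By (D2), (D3) and a covering of $Q\in\scd_k$ by balls of radius $\ell(Q)$, we
have, for $t\in(0,\ell(Q)]$,
\begin{equation}\label{layer}
\frac1t\int_Q\frac{\mu(B(x,t)\setminus Q)}{V(x,t)}\,d\mu(x)\le
\frac{\mu(Q\cap\partial_t\scd_k)}t\ls\fp(Q).
\end{equation}
Since $V(x,t)\sim V(y,t)$ for $d(x,y)<t$, this gives $\ce_t(\chi_Q)\ls\fp(Q)$. By
Lemma \ref{lks},
\begin{equation}\label{per}
\|D\chi_Q\|\ls\fp(Q)\qquad\text{and}\qquad
\|Dh\|\ls[\mu(Q_h)]^{-1/2}\,\fp(Q_h)\quad\text{for }h\in\sch .
\end{equation}
We also note a consequence of (T2). For a finite family $\mathscr S$ of cubes, the
sum $\sum_{Q\in\mathscr S}\tau(Q)\chi_Q$ is pointwise at most $K$ times its
largest term. Hence, for every $\mathscr S\subset\scd$ and $p\in(1,\infty)$,
\begin{equation}\label{demo}
\bigg\|\sum_{Q\in\mathscr S}\tau(Q)\chi_Q\bigg\|_{L^p(\cx)}^p\le
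K^p\sum_{Q\in\mathscr S}[\tau(Q)]^p\mu(Q).
\end{equation}

We begin with a weak-type estimate for medians. Given $f\in\bv$, fix a median
$\med(Q)$ of $f$ on each cube $Q$, and let
$$q(Q):=\max\{|\med(R)-\med(Q)|:\ R\text{ is a neighbor or a child of }Q\}.$$

\begin{lemma}\label{lmed}
For all $f\in\bv$ and $\kappa\in(0,\infty)$,
$$\sum_{\{Q:\ q(Q)>\kappa\tau(Q)\}}\tau(Q)\fp(Q)\ls\kappa^{-1}\|Df\|.$$
\end{lemma}

\begin{proof}
Since $\kappa\tau$ is a threshold with the same constant, we may take $\kappa=1$.
Let $\mathscr S$ be a finite family of cubes with $q(Q)>\tau(Q)$, listed in order
of nondecreasing generation. The ball $B_Q:=B(z_Q,5C_0\ell(Q))$ contains all
neighbors and children of $Q$. For $Q\in\mathscr S$, let $J_Q$ be the open
interval between the two medians which realize $q(Q)$. For $t\in J_Q$, both
$\{f>t\}$ and its complement have measure $\gtrsim\mu(Q)$ in $B_Q$. So, by
\eqref{bvpoin},
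\begin{equation}\label{iso}
\fp(Q)\ls\|D\chi_{\{f>t\}}\|(\Lambda B_Q)\qquad\text{for almost every }t\in J_Q.
\end{equation}

Let $Q\in\scd_k$ and $j\le k$, and let $Q_j\in\scd_j$ contain $Q$. There are
boundedly many $R\in\scd_j$ with $\Lambda B_R\cap\Lambda B_Q\ne\emptyset$. For
each of them, the ancestors of $R$ and $Q_j$ a bounded number of generations
higher are neighbors, so $\tau(R)\ls\tau(Q_j)$ by (T1). By (T2), the sum of
$\tau(R)$ over all these $R$ and all $j\le k$ is at most $K_1\tau(Q)$ for some
constant $K_1$.

Since $|J_Q|>\tau(Q)$, we can therefore go through the list and choose measurable
sets $I_Q\subset J_Q$ with $|I_Q|=\tau(Q)/(K_1+1)$, such that $I_Q\cap I_R=\emptyset$
for each earlier $R$ with $\Lambda B_R\cap\Lambda B_Q\ne\emptyset$. For each $t$,
the balls $\Lambda B_Q$ with $t\in I_Q$ are then disjoint. By \eqref{iso} and
Lemma \ref{lbv}(iii),
$$
\sum_{Q\in\mathscr S}\tau(Q)\fp(Q)\ls\int_\rr\sum_{\{Q:\ t\in I_Q\}}\fp(Q)\,dt
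\ls\int_\rr\|D\chi_{\{f>t\}}\|\,dt=\|Df\|.
$$
As $\mathscr S$ was arbitrary, the lemma follows.
\end{proof}

Let $Q^*$ be the union of the neighbors of $Q$, and let
$$\omega_f(Q):=\inf_{c\in\rr}\frac1{\mu(Q)}\int_{Q^*}|f-c|\,d\mu.$$
Since Haar functions have integral zero,
\begin{equation}\label{coef}
|\langle f,h\rangle|\ls\omega_f(Q)[\mu(Q_h)]^{1/2}\qquad
\text{whenever }Q_h\text{ is a neighbor of }Q.
\end{equation}
By \eqref{bvpoin} and bounded overlap,
\begin{equation}\label{onegen}
\sum_{Q\in\scd_k}\omega_f(Q)\fp(Q)\ls\|Df\|\qquad\text{for each }k\in\zz.
\end{equation}

\begin{proposition}\label{pweak}
For all $f\in\bv$ and $\kappa\in(0,\infty)$,
$$\sum_{\{Q:\ \omega_f(Q)>\kappa\tau(Q)\}}\tau(Q)\fp(Q)\ls\kappa^{-1}\|Df\|.$$
\end{proposition}

\begin{proof}
Again we take $\kappa=1$. Let $W(Q):=\tau(Q)\fp(Q)$ and $u(Q):=q(Q)/\tau(Q)$. For
$s\ge0$, let $\scd^s(Q)$ be the family of cubes lying $s$ generations below a
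neighbor of $Q$. By the Lebesgue differentiation theorem, the medians of $f$ on
the cubes containing $x$ tend to $f(x)$ for almost every $x$. Hence
$\int_{Q'}|f-\med(Q')|\,d\mu\le\sum_Rq(R)\mu(R)$, where $R$ runs over $Q'$ and its
descendants. Applying this to the neighbors $Q'$ of $Q$, we obtain
\begin{equation}\label{tele}
\omega_f(Q)\fp(Q)\le C_3\sum_{s\ge0}\delta^s\sum_{R\in\scd^s(Q)}u(R)W(R).
\end{equation}
By (T1) and \eqref{doub}, there is $L\ge2$ such that
$$
\#\scd^s(Q)\le L^{s+1}\qquad\text{and}\qquad
L^{-s-1}\le W(R)/W(Q)\le L^{s+1}\quad\text{for }R\in\scd^s(Q).
$$
Moreover, for given $R$ and $s$, there are boundedly many $Q$ with
$R\in\scd^s(Q)$. Let
$$a_s:=\frac{1-\delta}{2C_3L^{2s+2}}\qquad\text{and}\qquad b_s:=(2L)^{s+1}.$$

Let $\mathscr S_1$ be the family of cubes $Q$ such that $u(R)>b_s$ for some $s$
and some $R\in\scd^s(Q)$. By Lemma \ref{lmed},
$$
\sum_{Q\in\mathscr S_1}W(Q)\ls\sum_{s\ge0}L^{s+1}\sum_{\{R:\ u(R)>b_s\}}W(R)
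\ls\sum_{s\ge0}2^{-s}\|Df\|\ls\|Df\|.
$$
Let $\mathscr S_2$ consist of the remaining cubes with $\omega_f(Q)>\tau(Q)$. For
such a cube, the left-hand side of \eqref{tele} exceeds $W(Q)$, while the terms
with $u(R)\le a_s$ contribute at most $W(Q)/2$ to the right-hand side. Therefore
$$
\sum_{Q\in\mathscr S_2}W(Q)\ls\sum_{s\ge0}\delta^s
\sum_{\{R:\ a_s<u(R)\le b_s\}}u(R)W(R).
$$
The range $(a_s,b_s]$ is covered by $\ls s+1$ intervals of the form $(a,2a]$. By
Lemma \ref{lmed}, each of them contributes $\ls\|Df\|$ to the inner sum. Since
$\sum_s(s+1)\delta^s<\infty$, the proof is complete.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{tmain}]
Write $g=\sum_{k\in\zz}g_k$, where $g_k:=\sum_{\{h:\ Q_h\in\scd_k\}}c_hh$. By Lemma
\ref{lbv}(i), it suffices to bound the variation of
$g_{a,b}:=\sum_{k=a}^{b-1}g_k$ uniformly in the integers $a<b$. Let
$$\sct:=\{Q\in\scd:\ \omega_f(Q)>\kappa\tau(Q)\}.$$
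By \eqref{coef}, (T1) and \eqref{shr}, we can fix $\kappa\in(0,1)$ so small that
$c_h=0$ whenever $Q_h$ is a neighbor of a cube outside $\sct$.

Let $t\in(0,\delta^b]$. Let $x$ and $y$ be points with $d(x,y)<t$ which lie in
cubes of all generations, and let $Q_k\in\scd_k$ contain $x$. For $k\le b$, the
cube of $\scd_k$ containing $y$ is a neighbor of $Q_k$. Let
$$\Delta_k:=E_kf(x)-E_kf(y)\qquad\text{and}\qquad e_k:=\chi_{\cx\setminus Q_k}(y).$$
Then $e_k\le e_{k+1}$. By the definition of $\omega_f$,
\begin{equation}\label{del}
|\Delta_k|\ls\omega_f(Q_k)e_k\quad(k\le b)\qquad\text{and}\qquad
|\Delta_{k+1}|\ls\omega_f(Q_k)e_{k+1}\quad(k<b).
\end{equation}

Let $k\in[a,b-1]$. If $Q_k\notin\sct$, then $g_k(x)=g_k(y)=0$. In any case, the
function $g_k-(E_{k+1}f-E_kf)$ is constant on $Q_{k+1}$ and, by \eqref{shr} and
(T1), its absolute value at $x$ and at $y$ is $\ls\tau(Q_k)$. Let
$$
J:=\{k\in[a,b-1]:\ Q_k\in\sct\}\qquad\text{and}\qquad
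\Sigma:=\sum_{k\in J}\tau(Q_k)e_{k+1}.
$$
We have shown that
\begin{equation}\label{para}
\bigg|g_{a,b}(x)-g_{a,b}(y)-\sum_{k\in J}(\Delta_{k+1}-\Delta_k)\bigg|\ls\Sigma.
\end{equation}

Split $J$ into maximal runs $\{k',\ldots,k''\}$ of consecutive integers. Such a
run contributes $\Delta_{k''+1}-\Delta_{k'}$ to the sum in \eqref{para}. If $k'>a$,
then $Q_{k'-1}\notin\sct$, and \eqref{del} and (T1) give
$$|\Delta_{k'}|\ls\tau(Q_{k'-1})e_{k'}\ls\tau(Q_{k'})e_{k'+1}.$$
If $k''+1<b$, then $Q_{k''+1}\notin\sct$, and likewise
$$|\Delta_{k''+1}|\ls\tau(Q_{k''+1})e_{k''+1}\ls\tau(Q_{k''})e_{k''+1}.$$
The right-hand sides are terms of $\Sigma$, and each term is used at most twice.
Estimating $\Delta_a$ and $\Delta_b$ by \eqref{del}, we conclude that
$$
|g_{a,b}(x)-g_{a,b}(y)|\ls\omega_f(Q_a)e_a+\omega_f(Q_b)e_b+\Sigma .
$$

We insert this into the definition of $\ce_t(g_{a,b})$ and apply \eqref{layer} to
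the cubes of $\scd_a$, the cubes of $\scd_b$, and the children of the cubes in
$\sct$. By \eqref{onegen} and Proposition \ref{pweak},
$$
\ce_t(g_{a,b})\ls\sum_{Q\in\scd_a\cup\scd_b}\omega_f(Q)\fp(Q)
+\sum_{Q\in\sct}\tau(Q)\fp(Q)\ls\|Df\|.
$$
Lemma \ref{lks} now gives $\|Dg_{a,b}\|\ls\|Df\|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmin}]
Let $u\in\bv$ be such that $v:=f-u\in L^p(\cx)$. Then $u\in L^p(\cx)$. For
$h\in\sch$, let
$$
u_h:=\frac{|\langle u,h\rangle|}{s_h},\qquad v_h:=\frac{|\langle v,h\rangle|}{s_h}
\qquad\text{and}\qquad W_h:=[\tau(Q_h)]^p\mu(Q_h)=\lambda\tau(Q_h)\fp(Q_h).
$$
By \eqref{coef} and Proposition \ref{pweak},
\begin{equation}\label{wu}
\sum_{\{h:\ u_h>\kappa\}}W_h\ls\kappa^{-1}\lambda\|Du\|
\qquad\text{for all }\kappa\in(0,\infty).
\end{equation}

We first estimate $f-g$. By \eqref{shr},
$$
|\langle f,h\rangle-c_h|\le2\min\{|\langle f,h\rangle|,s_h\}
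\le2|\langle v,h\rangle|+2s_h\min\{u_h,1\}.
$$
From \eqref{sq}, \eqref{demo} and \eqref{wu}, it follows that
\begin{align*}
\|f-g\|_{L^p(\cx)}&\ls\|v\|_{L^p(\cx)}+\sum_{i\ge0}2^{-i}
\bigg\|\sum_{\{h:\ u_h>2^{-i-1}\}}\tau(Q_h)\chi_{Q_h}\bigg\|_{L^p(\cx)}\\
&\ls\|v\|_{L^p(\cx)}+\sum_{i\ge0}2^{-i}\big(2^i\lambda\|Du\|\big)^{1/p}
\ls\|v\|_{L^p(\cx)}+(\lambda\|Du\|)^{1/p}.
\end{align*}

We next estimate $\|Dg\|$. Let $g'=\sum_hc'_hh$ be the hard thresholding of $u$.
By Theorem \ref{tmain}, $\|Dg'\|\ls\|Du\|$. By \eqref{shr},
$|c_h-c_h'|\le(v_h+4)s_h$, and $c_h=c_h'=0$ unless $u_h>1/2$ or $v_h>1/2$. By
\eqref{per}, $\lambda s_h\|Dh\|\ls W_h$. So Lemma \ref{lbv}(i) gives
$$
\lambda\|D(g-g')\|\ls\sum_{\{h:\ u_h>1/2\}}W_h+\sum_{\{h:\ v_h>1/2\}}v_hW_h .
$$
The first sum is $\ls\lambda\|Du\|$ by \eqref{wu}. For the second, let
$v^*:=\sup_kE_k|v|$ and $\tau_k:=(\lambda\delta^{-k})^{1/(p-1)}$. Then
$v_h\tau(Q_h)\le Cv^*$ on $Q_h$. Summing a geometric series and using the Doob
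maximal inequality, we obtain
$$
\sum_{\{h:\ v_h>1/2\}}v_hW_h\ls\int_\cx v^*\sum_{\{k:\ \tau_k<2Cv^*\}}\tau_k^{p-1}
\,d\mu\ls\int_\cx(v^*)^p\,d\mu\ls\|v\|_{L^p(\cx)}^p .
$$
Thus $\|f-g\|^p_{L^p(\cx)}+\lambda\|Dg\|\ls\|v\|^p_{L^p(\cx)}+\lambda\|Du\|$, and
we take the infimum over $u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cgreedy}]
Let $a_h:=|\langle f,h\rangle|[\mu(Q_h)]^{1/p-1/2}$, and let
$a_1^*\ge a_2^*\ge\cdots$ be the nonincreasing rearrangement of these numbers. If
$a_N^*=0$, then $\cg_N^pf=f$. Otherwise $\cg_N^pf$ is a $\tau$-shrinkage of $f$ for
$\tau(Q):=\frac12a_N^*[\mu(Q)]^{-1/p}$, and the first assertion follows from
Theorem \ref{tmain}.

For the second assertion, let $\tau(Q):=[\mu(Q)]^{-1/p}$. Then
$\tau(Q)\fp(Q)=[\mu(Q)]^{1/D}/\ell(Q)\gtrsim1$. By \eqref{coef} and Proposition
\ref{pweak}, $\#\{h:a_h>\kappa\}\ls\kappa^{-1}\|Df\|$ for all $\kappa>0$, that is,
$a_m^*\ls\|Df\|/m$. We group the terms of $f-\cg^p_Nf$ into the blocks
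$2^iN<m\le2^{i+1}N$ and apply \eqref{demo} to each block. This gives
$$
\|f-\cg^p_Nf\|_{L^p(\cx)}\ls\sum_{i\ge0}(2^iN)^{1/p-1}\|Df\|\ls N^{-1/D}\|Df\|,
$$
which is the second assertion.
\end{proof}

\end{document}
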